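# A Noether bound for the invariant fields of semisimple groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noether proved that the invariants of a finite group are generated in a degree that does not depend on the representation. No infinite group has such a bound, even for separating invariants. We prove that every semisimple group has one for its *field* of invariants. For simple groups the bound is polynomial in the dimension of the group. In particular, generic cubic forms and generic tensors are classified by invariants of polynomial degree, and generic binary forms of large degree by invariants of degree at most 24. For nonabelian finite simple groups we obtain a bound polylogarithmic in the order.

## 1. Introduction

Let $G$ be a complex reductive group, possibly finite, and let $V$ be a finite-dimensional rational representation. Let $\beta(G,V)$ be the least $d$ such that the invariants of degree $\le d$ generate the ring $\mathbb C[V]^G$. Let $\beta_{\rm field}(G,V)$ be the least $d$ such that they generate its fraction field.

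If the identity component $G^0$ is semisimple, this field is $\mathbb C(V)^G$, and $\beta_{\rm field}$ is the degree needed to separate generic orbits. It bounds the exponent in the sample complexity of recovering a generic signal from noisy, randomly transformed copies [B+].

### Previous results

*Finite groups.* Noether [N] proved that $\beta(G,V)\le |G|$ for all $V$. Edidin and Katz [EK] showed that $\beta_{\rm field}\le 3$ when $V$ contains the regular representation. Blum-Smith and Derksen [BD] generalized this to
$$\beta_{\rm field}\le 2D_{\rm span}+1,\tag{1}$$
where $D_{\rm span}$ is the least $d$ such that $\mathbb C[V]_{\le d}$ spans $\mathbb C(V)$ over $\mathbb C(V)^G$. The general bounds on $D_{\rm span}$ are linear in $|G|$ [BD, BC+]. For simple groups of Lie type, Hegedűs, Maróti and Pyber [HMP] proved $\beta\le |G|^{39/40}$.

*Infinite groups.* No infinite group has a bound independent of $V$, either for $\beta$ (Derksen and Kemper [DK]) or for separating invariants (Kohls and Kraft [KK]). The general upper bounds of Popov and Derksen (see [D]) grow with the highest weights of $V$, and at least exponentially with $\dim G$. Derksen and Makam [DM2] showed that $\beta$ is at least exponential in $N$ for $SL_N$ acting on four cubic forms, and for $SL_N^3$ acting on nine tensors.

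Generic separation in degree three is known for certain representations that contain all low frequencies with enough multiplicity [Ka, B+, ES, BEKK]. Those methods do not apply to irreducible representations. I know of no earlier bound on $\beta_{\rm field}$ that is independent of $V$ for any infinite reductive group, even $SL_2$.

### New results

**Theorem A.** *For a complex reductive group $G$, we have $\sup_V\beta_{\rm field}(G,V)<\infty$ if and only if $G^0$ is semisimple (possibly trivial).*

**Theorem B.** *There is an absolute constant $C$ with the following properties.*

1. *If $G$ is connected with simple Lie algebra, then $\beta_{\rm field}(G,V)\le(\dim G)^C$ for every $V$.*
2. *If $G=SL_N^k$ with $N\ge2$ and $k\ge3$, and $V$ is a sum of copies of $(\mathbb C^N)^{\otimes k}$, then $\beta_{\rm field}(G,V)\le(kN)^C$.*
3. *If $G$ is a nonabelian finite simple group, then $\beta_{\rm field}(G,V)\le(\log|G|)^C$ for every $V$. If $G$ is of Lie type, then $\beta_{\rm field}(G,V)\le C\log|G|$.*

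**Theorem C.** *There is an $n_0$ such that $\beta_{\rm field}(SL_2,V)\le24$ whenever $V$ has an irreducible constituent of dimension at least $n_0$.*

Parts 1 and 2 of Theorem B cover both examples of [DM2]. There, field generation is exponentially cheaper than ring generation.

I have not optimized $C$, but it is at least 1 in part 1. Indeed, for $SL_N$ acting on a matrix $A$ and a vector $x$, the first invariant involving $x$ is $\det(x,Ax,\dots,A^{N-1}x)$, of degree $\binom{N+1}2$. In Theorem C the best constant is at least 5. For binary forms of degree $\ell$, the invariants of degree $\le4$ span a space of dimension $\ell/6+O(1)$ by Hermite reciprocity, while the field has transcendence degree $\ell-2$.

**Corollary D.** *Let $K$ be a compact Lie group with semisimple identity component, such as $SO(3)$. There is a $d=d(K)$ such that, in every real representation, the moments $\int_K(g\theta)^{\otimes j}dg$, $j\le d$, of a generic vector $\theta$ distinguish $K\theta$ from every other orbit.*

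*Proof.* Apply Theorem A to the complexification. Write each of finitely many ring generators as a quotient of polynomials in the invariants of degree $\le d$. If no denominator vanishes at $\theta$, the moments determine the values of all invariants. Invariants separate the orbits of a compact group. ∎

By [B+], generic orbit recovery at noise level $\sigma$ therefore needs only $O(\sigma^{2d})$ samples, with an exponent that depends only on the group. The implied constant may depend on the representation and the signal.

### Method and conventions

As in (1), we reduce field generation to a spanning problem. Polynomials of low degree, restricted to one orbit, must span a large enough space of functions on the group (§2). This holds if a power of $g\mapsto\langle gw,w\rangle$ is an approximate identity (§3). As the highest weight grows, more functions are required, but the peak of $\langle gw,w\rangle$ narrows at the same rate. A bounded power therefore suffices. We construct $w$ from a random vector (§§4, 5, 7).

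The letters $C,c$ denote positive absolute constants that may change from line to line. Representations carry Hermitian products, linear in the first variable and invariant under a maximal compact subgroup. We use two standard facts.

**(F1)** (Weyl [W].) If $V$ embeds in a sum of copies of $U_1,\dots,U_r$, then $\beta(G,V)\le\beta(G,\bigoplus_jU_j^{\oplus\dim U_j})$.

**(F2)** ([PV, Lemma 2.1].) Finitely many rational invariants that separate the orbits of the points of a dense open subset of an irreducible variety generate its invariant field.

In §§2–5, $G$ is connected and semisimple of dimension $m\ge3$, so that $m^C$ absorbs constant factors. Let $K$ be a maximal compact subgroup, whose Lie algebra $\mathfrak k$ has simple ideals $\mathfrak k_i$. Let $\delta_i^\vee$ be the half-sum of the positive coroots of the $i$th factor. The *height* $h_i(V)$ is the operator norm of $\delta_i^\vee$ on $V$. Equivalently, it is the largest height of a weight of that factor. Restriction to a principal $\mathfrak{sl}_2$ shows that
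$$\tfrac12\le h_i(V)\le\tfrac12\dim V\qquad\text{if $\mathfrak k_i$ acts nontrivially.}\tag{2}$$

## 2. Reconstructing an orbit

Let $G\to\Gamma=\prod_i\Gamma_i$ be the map onto the product of the adjoint groups of some of the simple factors. Let $S$ be its kernel and $\bar K$ the image of $K$. Put $R=\mathbb C[V]^S$ and $Y=\operatorname{Spec}R$. For $p\in R$, and $y$ in $Y$ or in $V$, define $p_y\in\mathbb C[\Gamma]$ by $p_y(g)=p(gy)$. The map $p\mapsto p_y$ is equivariant for left translation.

For $\mathbf l=(l_i)$, let $F_{\mathbf l}\subset\mathbb C[\Gamma]$ consist of the polynomials that have degree at most $l_i$ in the entries of $\operatorname{Ad}g_i$, for each $i$. Let $\pi$ be the action by right translation. We need three facts.

(a) The space $F_{\mathbf l}$ is stable under both translations, so it is a sum of full Peter–Weyl components. It is closed under complex conjugation on $\bar K$, so the pairing $\int_{\bar K}ab$ is nondegenerate on it.

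(b) It contains the matrix coefficients of every representation $U$ of $\Gamma$ with all $h_i(U)\le l_i$. This follows from Kostant's theorem [Ko] that an irreducible representation of $\Gamma_i$ of height $h$ occurs in $\operatorname{Sym}^h(\operatorname{Lie}\Gamma_i)$.

(c) The set $\Gamma_i\subset\operatorname{End}(\operatorname{Lie}\Gamma_i)$ is cut out by equations of degree at most $\dim\Gamma_i$. These say that the Killing form, the bracket and the basic invariant polynomials are preserved. Outer automorphisms are excluded because a nontrivial diagram automorphism moves points of the dominant chamber.

The use of triple products in the next proof follows the duality argument for completeness of the bispectrum [Ka].

**Proposition 1.** *Suppose that $l_i\ge\max\{\dim\Gamma_i,\ \beta(S,V)h_i(V)\}$ for all $i$, and that $D\ge\beta(S,V)$. Suppose that for some $f\in R_{\le D}$ and $v\in V$ the operator*
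$$\int_{\bar K}f_v(g)\,\pi(g^{-1})\,dg\tag{3}$$
*is invertible on $F=F_{\mathbf l}$. Then $\beta_{\rm field}(G,V)\le3D$.*

*Proof.* For $a\in F$ and $x\in\bar K$,
$$\int f_v(g)\,a(xg^{-1})\,dg=\int a(g)\,f_v(g^{-1}x)\,dg=p_v(x),$$
where $p=\int a(g)\,(g\cdot f)\,dg\in R_{\le D}$. So every element of $F$ has the form $p_v$ with $p\in R_{\le D}$.

Let $P$ be the sum of the isotypic components of $R_{\le D}$ whose types occur in $F$ under left translation. By (a), $p_y\in F$ for all $p\in P$ and all $y$. By (b), $P$ contains $1$ and a set of algebra generators of $R$. The map $P\to F$, $p\mapsto p_y$, is onto for one $y$. Hence it is onto for all $y$ in a dense open set $Y_0\subset Y$.

Suppose that $y,y'\in Y_0$ give the same values to all invariants of degree $\le3D$. Then
$$\int p_y\,q_y\,r_y=\int p_{y'}\,q_{y'}\,r_{y'}\qquad(p,q,r\in P).$$
Taking $r=1$ and using (a), we see that $p_y=0$ if and only if $p_{y'}=0$. Thus $Tp_y=p_{y'}$ defines a linear bijection of $F$. It fixes $1$ and preserves integrals of triple products. It commutes with left translation, so it preserves $F_{\mathbf l'}$ for every $\mathbf l'\le\mathbf l$.

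Let $a\in F_{\mathbf l'}$ and $b\in F_{\mathbf l''}$, where $\mathbf l'+\mathbf l''\le\mathbf l$. Both $T(ab)$ and $Ta\,Tb$ lie in $F$. For every $c\in F$,
$$\int T(ab)\,Tc=\int abc=\int Ta\,Tb\,Tc.$$
Hence $T(ab)=Ta\,Tb$.

It follows that the functional $a\mapsto(Ta)(1)$ evaluates each polynomial of multidegree $\le\mathbf l$ in the matrix entries at one fixed tuple of matrices. By (c), that tuple is a point $g\in\Gamma$. So $p(y')=(Tp_y)(1)=p(gy)$ for all $p\in P$, and therefore $y'=gy$. Now apply (F2). ∎

## 3. Peaked vectors give degree bounds

For an operator $A$ on a Hermitian space $U$, write
$$\tau(A)=\frac{\operatorname{tr}A}{\dim U},\qquad |A|_U=\tau(A^*A)^{1/2},$$
and let $\|A\|_U$ be the operator norm. We omit $U$ when it is clear.

Let $U$ be irreducible, and let $(X_a)$ be an orthonormal basis of the image of $\mathfrak k$. By Schur's lemma, $\sum X_a^*X_a$ is a scalar, and this scalar is at most $m$. Hence
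$$|X|_U\le\|X\|_U\le\sqrt m\,|X|_U\qquad(X\in\mathfrak k).\tag{4}$$
Invariant quadratic forms on $\mathfrak k_i$ are proportional. So by (4), the ratio $\|X\|_U/\|\operatorname{ad}X\|$ varies by a factor of at most $m$ on $\mathfrak k_i$. Evaluating it at $\sqrt{-1}\,\delta_i^\vee$ gives
$$m^{-2}h_i(U)\|\operatorname{ad}X\|\le\|X\|_U\le m\,h_i(U)\|\operatorname{ad}X\|\qquad(X\in\mathfrak k_i).\tag{5}$$

For $g\in K$, define its distance from the centre by
$$\rho_U(g)=\min\{|X|_U:\ X\in\mathfrak k,\ \operatorname{Ad}e^X=\operatorname{Ad}g\}.$$
The ideals $\mathfrak k_i$ are orthogonal, and on each of them $|\cdot|_U$ is a multiple of the Killing norm. So a single $X$ attains the minimum for all $U$.

**Definition.** A unit vector $w\in U$ is *$B$-peaked* if $\langle Xw,w\rangle=0$ for all $X\in\mathfrak k$, and
$$|\langle gw,w\rangle|\le(1+\rho_U(g)^2)^{-1/B}\qquad(g\in K).$$

**Proposition 2.** *Let $B\ge m$. Let $U_1\oplus\dots\oplus U_r$, with $1\le r\le m$, be a summand of $V$ in which each $U_j$ is nontrivial, irreducible and has a $B$-peaked vector. Form $\Gamma$ and $S$ from the simple factors that act nontrivially on some $U_j$. Suppose that:*

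- *$\beta(S,V)\le B$;*
- *the group of scalars through which $S$ acts on $U_j$ has order $e_j\le B$;*
- *$h_i(V)\le B\max_jh_i(U_j)$ for each factor of $\Gamma$.*

*Then $\beta_{\rm field}(G,V)\le B^C$.*

*Proof.* Give $\bar K$ the metric $|X|^2=\sum_j|X|_{U_j}^2$. The distance $\rho$ from the identity satisfies $\rho^2=\sum_j\rho_{U_j}^2$. Let $w_j$ be the peaked vectors, and let $x_j$ be the $U_j$-component of $x\in V$. Put
$$v=\sum_jw_j,\qquad p(x)=\prod_j\langle x_j,w_j\rangle^{e_j},\qquad w=\bigotimes_jw_j^{\otimes e_j}.$$
Then $p\in R_{\le B^2}$. The function $\phi(g)=p_v(g)=\langle gw,w\rangle$ has derivative zero at $1$, and $|\phi|\le(1+\rho^2)^{-1/B}$.

Take $l_i=m+\lceil Bh_i(V)\rceil$ and $F=F_{\mathbf l}$. An element $X=\sum X_i$ acts on $F$ with norm at most $\sum l_i\|\operatorname{ad}X_i\|$. By (2), (4) and (5), there is an $M$ with $B\le M\le B^C$ such that $X$ has operator norm at most $M|X|$ on $F$, on the adjoint representation, and on the tensor product containing $w$. The heights cancel in this estimate, and this makes the final bound independent of $V$.

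Let $d=\lceil M^{C_1}\rceil$, where $C_1$ is a large absolute constant, and put $t=d^{-2/5}$. We show that (3) is invertible for $f=p^d$. We may integrate against Riemannian volume.

Let $q=\dim\Gamma\le M$, and let $\omega$ be the volume of the unit ball in $\mathbb R^q$. Use exponential coordinates inside the cut locus, so that $\rho(e^X)=|X|$. The volume density is a product of factors $(\sin x/x)^2$, one for each positive root, with $|x|\le\frac12\|\operatorname{ad}X\|$. It is at most $1$ everywhere. The ball $|X|\le1/M$ lies inside the cut locus, and there the density is at least $2^{-q}$.

Taylor's formula gives
$$\phi(e^X)=1-\tfrac12\|Xw\|^2+O(M^3|X|^3).$$
For $|X|\le t$ we get $|\arg\phi^d|\le CM^3d^{-1/5}\le1$, so $\operatorname{Re}\phi^d\ge\frac12|\phi|^d$. For $|X|\le1/d$ we get $|\phi|^d\ge\frac12$. Thus
$$I:=\int_{\rho\le t}|\phi|^d\ge\tfrac12\,\omega\,(2d)^{-q}.$$
On the other hand,
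$$\int_{\rho>t}(1+\rho)|\phi|^d\le(1+t^2)^{-d/(2M)}\,q\omega\int_0^\infty\frac{(1+x)\,x^{q-1}\,dx}{(1+x^2)^{d/(2M)}}\le Cq\omega\,e^{-d^{1/5}/(4M)}\le tI.$$
Therefore $|\int\phi^d|\ge I/4$, while
$$\Big\|\int\phi(g)^d\,(\pi(g^{-1})-1)\,dg\Big\|\le M\int\rho\,|\phi|^d\le2MtI<I/4.$$
So (3) is invertible, and Proposition 1 applies with $D=\lceil dB^2\rceil$. ∎

## 4. A character estimate

**Lemma 3.** *Let $U$ be irreducible of dimension $n$. Put $\psi(g)=\tau(g)$ and $\rho=\rho_U(g)$. For all $g\in K$,*
$$|\psi(g)|\le1-m^{-C}\min(1,\rho^2),\qquad \rho\,|\psi(g)|\le m^C,\qquad\rho\le m^Cn.$$

*Proof.* We may take $G$ simply connected. Over the simple factors, $\psi$ is multiplicative and $\rho^2$ is additive. Passing to the factor that contributes most to $\rho$, we may assume that $G$ is simple and $U$ is nontrivial. Let $U$ have height $h$ and highest weight $\lambda=\sum\lambda_j\omega_j$.

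Conjugate $g$ into the maximal torus. Write the values of the simple roots at $g$ as $e^{i\theta_j}$ with $|\theta_j|\le\pi$. Let $\theta=\max|\theta_j|$ be attained at the simple root $\alpha$. We may assume $\theta>0$. The element $X$ on which the simple roots take the values $i\theta_j$ has $\|\operatorname{ad}X\|\le m\theta$. By (5),
$$\rho\le m^2h\theta.\tag{6}$$
Together with (2), this proves the third inequality.

Decompose $U$ into irreducible representations of the Levi subgroup with roots $\pm\alpha$. Let their dimensions be $q_1,\dots,q_s$. Then
$$|\psi(g)|\le\sum_a\frac{q_a}n\Delta_{q_a},\qquad\Delta_q=\frac{|\sin(q\theta/2)|}{q\sin(\theta/2)}.$$

*First inequality.* We have $1-\Delta_q\ge c\min(1,(q-1)^2\theta^2)$. When $(q-1)\theta\le\pi$, this follows from
$$1-\Delta_q^2=q^{-2}\sum_{a,b=1}^q\big(1-\cos((a-b)\theta)\big).$$
Otherwise $\Delta_q\le(q\sin\frac\pi{2q})^{-1}\le2^{-1/2}$.

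The coroot $H$ of $\alpha$ satisfies $\|H\|=\max_a(q_a-1)$ and $|H|^2\le\sum_a\frac{q_a}n(q_a-1)^2$. Hence
$$1-|\psi(g)|\ge c\,\frac{|H|^2}{\|H\|^2}\min(1,\|H\|^2\theta^2).$$
Now apply (4), (5) and (6).

*Second inequality.* Since $\Delta_q\le\pi/(q\theta)$, we have $|\psi(g)|\le\pi s/(n\theta)$. Here $s$ is the dimension of the kernel of the root vector $e_\alpha$ on $U=V_\lambda$.

The ring $\bigoplus_\nu V_\nu$ of functions on $G$ modulo a maximal unipotent subgroup is a domain, graded by dominant weights. On it $e_\alpha$ is a locally nilpotent derivation. By the Leibniz rule, $e_\alpha$ kills a nonzero product only if it kills both factors.

Choose $j$ with $\lambda_j$ maximal, and choose $f\in V_{\omega_j}$ with $e_\alpha f\ne0$. Then $fV_{\lambda-\omega_j}\cap\ker e_\alpha=0$. With $\delta=\sum_i\omega_i$, the Weyl dimension formula gives
$$\frac sn\le1-\frac{\dim V_{\lambda-\omega_j}}{\dim V_\lambda}=1-\prod_{\gamma>0}\Big(1-\frac{\langle\omega_j,\gamma^\vee\rangle}{\langle\lambda+\delta,\gamma^\vee\rangle}\Big)\le\frac m{\lambda_j+1}.$$
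Since $h\le m^2\lambda_j$, inequality (6) finishes the proof. ∎

## 5. Constructing peaked vectors

Let $U$ be nontrivial and irreducible, of dimension $n$. Identify $K$ and $\mathfrak k$ with their images in $\operatorname{End}U$. Let $K^+=U(1)K$, with Lie algebra $\mathfrak k^+=\mathfrak k\oplus i\mathbb R$. Put
$$\mathfrak p=i\mathfrak k,\qquad\kappa=\max_{0\ne X\in\mathfrak p}\|X\|/|X|\le\sqrt m.$$
Define the moment map $\mu:U\to\mathfrak p$ by $\tau(\mu(v)X)=\langle Xv,v\rangle$ for $X\in\mathfrak p$.

Call a unit vector $v$ *$\varepsilon$-regular* if $\|\mu(v)\|\le\varepsilon$ and
$$\big|\,\|Av\|^2-|A|^2\,\big|\le\varepsilon|A|^2\tag{7}$$
for all $A=u-1$ with $u\in K^+$. By differentiation, (7) then holds on $\mathfrak k^+$, and hence on $\mathfrak p$.

We first move a regular vector to a zero of $\mu$. Rescaling random vectors in this way is familiar from tensor scaling; see [FORW].

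**Lemma 4.** *There is an absolute $c_0>0$ with the following property. Suppose that $U$ has an $\varepsilon$-regular vector and that*
$$\eta:=\varepsilon+\kappa\varepsilon^2\le\min(c_0,n^{-a})$$
*for some $0<a\le1$. Then $U$ has an $m^{C/a}$-peaked vector.*

*Proof.* Let $v$ be $\varepsilon$-regular. For $X,Y\in\mathfrak p$ we have $[X,Y]\in\mathfrak k$ and $|[X,Y]|\le2|X|\|Y\|$. Writing $XY=YX+[X,Y]$ and using (7), we obtain
$$|\langle XYv,Y'v\rangle|\le12\,|X|\,\|Y\|\,|Y'|\qquad(X,Y,Y'\in\mathfrak p).\tag{8}$$
The left side is symmetric in $Y$ and $Y'$.

Define a symmetric operator $Q$ on $\mathfrak p$ by $\tau(X\,Q(Y))=\operatorname{Re}\langle Xv,Yv\rangle$. Then $|Q(Y)-Y|\le\varepsilon|Y|$, and
$$\mu(v+Yv)=\mu(v)+2Q(Y)+\mu(Yv).$$
Put $Y=-\frac12\mu(v)+Z$. The equation $\mu(v+Yv)=0$ becomes
$$Z=Y-Q(Y)-\tfrac12\mu(Yv).$$
Suppose $|Z|\le s$. Expand $\mu(Yv)$ and apply (8), placing the operator norm on $\mu(v)$ in the mixed terms. The right side then has norm at most
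$$2\varepsilon^2+7\varepsilon s+6\kappa s^2.$$
For $s=4\varepsilon^2$ and small $c_0$, this is at most $s$. Brouwer's theorem gives a solution, and it satisfies $\|Y\|\le4\eta$.

For $u\in K^+$ we have
$$(u-1)Yv=Y(u-1)v+u\,(Y-u^{-1}Yu)\,v.$$
Here $Y-u^{-1}Yu\in\mathfrak p$, and $|Y-u^{-1}Yu|\le2\|Y\|\,|u-1|$. So $\|(u-1)Yv\|\le C\eta|u-1|$. The unit vector $w$ in the direction of $v+Yv$ therefore satisfies
$$\mu(w)=0,\qquad\|(u-1)w\|^2\ge(1-C\eta)\,|u-1|^2.$$

Put $\phi(g)=\langle gw,w\rangle$. Taking $u=zg$ and minimizing over $|z|=1$ gives
$$1-|\phi|\ge(1-C\eta)(1-|\psi|).$$
Lemma 3 now gives, for an absolute $C_2\ge1$,
$$|\phi|\le1-m^{-C_2}\min(1,\rho^2),\qquad\text{and}\qquad|\phi|\le|\psi|+Cn^{-a}\le m^{C_2}\rho^{-a}\quad\text{if }\rho\ge1.$$
Use the first bound when $\rho\le m^{2C_2/a}$. For larger $\rho$, the second gives $|\phi|\le\rho^{-a/2}$. In both ranges $|\phi|\le(1+\rho^2)^{-1/B}$ with $B=m^{C/a}$. ∎

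Near the identity it suffices to check (7) on the Lie algebra.

**Lemma 5.** *Suppose a unit vector $v$ satisfies (7) on $\mathfrak k^+$, with $\varepsilon\le1$. Then it satisfies (7) with $\varepsilon+m^C|A|$ in place of $\varepsilon$ for all $A\in K^+-1$ with $|A|\le m^{-C}$.*

*Proof.* Write $A=zg-1$. Then $1-|\psi(g)|\le|A|^2/2$, so $\rho_U(g)\le m^C|A|$ by Lemma 3. Thus $zg=z'e^{X_0}$ with $X_0\in\mathfrak k$ and $\|X_0\|\le m^C|A|$. It follows that $|z'-1|\le m^C|A|$. So $A=e^X-1$ with $X\in\mathfrak k^+$ and $\|X\|\le m^C|A|$. Then $\|A-X\|\le m^C|A|^2$, which gives the claim. ∎

For $v$ uniform on the unit sphere and $\|A\|\le1$, Lévy's concentration inequality [Ve] states that
$$\mathbb P\big(|\langle Av,v\rangle-\tau(A)|>s\big)\le Ce^{-cns^2}.\tag{9}$$

Suppose $n\ge m$. By Lemma 3, $K^+$ is the exponential of an operator-norm ball of radius $m^Cn$ in $\mathfrak k^+$. The exponential is 1-Lipschitz there, so $K^+$ has a $1/n$-net of size at most $n^{Cm}$. Let $(X_a)$ be an orthonormal basis of $\mathfrak k^+$ containing $i\cdot1$. A union bound in (9) gives a unit vector $v$ with
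$$|\langle Av,v\rangle-\tau(A)|\le C\|A\|\sqrt{\frac{m\log n}n}\qquad\text{for all }A\in K^+\text{ and all }A=X_a^*X_b.\tag{10}$$

**Proposition 6.** *There is an absolute integer $C_0$ such that every irreducible $U$ of dimension $n\ge m^{C_0}$ has an $m^C$-peaked vector.*

*Proof.* Take $v$ as in (10). For large $C_0$, the error there is at most $n^{-1/3}\|A\|$. Expanding in the basis, we get $\|\mu(v)\|\le m^Cn^{-1/3}$, and (7) holds on $\mathfrak k^+$ with error $m^Cn^{-1/3}$.

For $A=u-1$ we have
$$\|Av\|^2-|A|^2=2\operatorname{Re}\big(\tau(u)-\langle uv,v\rangle\big).$$
This gives (7) with error $2n^{-1/9}$ when $|A|\ge n^{-1/9}$. For smaller $|A|$, Lemma 5 gives error $m^Cn^{-1/9}$. So $v$ is $n^{-1/10}$-regular when $C_0$ is large. Lemma 4 applies with $a=1/11$. ∎

## 6. Proofs of Theorems A and C

**Proof of Theorem A.** *Connected semisimple groups.* Call an irreducible constituent of $V$ *large* if its dimension is at least $m^{C_0}$. A group with semisimple identity component has only finitely many irreducible representations of bounded dimension. So if no constituent is large, (F1) bounds $\beta(G,V)$ in terms of $G$.

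Otherwise, form $\Gamma$ and $S$ from the simple factors that act nontrivially on some large constituent. For each such factor, choose a large constituent with $h_i$ maximal. Let $U_1,\dots,U_r$ be the distinct representations chosen. We check the hypotheses of Proposition 2.

Each $U_j$ has an $m^C$-peaked vector by Proposition 6. By (2), $h_i(V)\le m^{C_0}\max_jh_i(U_j)$. The group $S$ acts on each large constituent through a group of scalars of order at most $|Z(G)|$. Hence every irreducible $S$-submodule of $V$ has dimension less than $m^{C_0}$. There are finitely many possible $S$, so (F1) bounds $\beta(S,V)$ in terms of $G$. Proposition 2 now bounds $\beta_{\rm field}(G,V)$ in terms of $G$.

*Disconnected groups.* Let $d$ be a bound for $G^0$, and let $A$ be the algebra generated by $W=\mathbb C[V]^{G^0}_{\le d}$. The finite group $G/G^0$ acts on $A$, so
$$\operatorname{Frac}(A^G)=(\operatorname{Frac}A)^G=\mathbb C(V)^G.$$
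Noether's bound, applied to the surjection $\operatorname{Sym}W\to A$, shows that $A^G$ is generated in degree at most $d\,[G:G^0]$.

*The converse.* Suppose $G^0$ is not semisimple. After dividing by $[G^0,G^0]$, we may assume that $G^0=T$ is a nontrivial torus. Fix a nontrivial character $\chi$ of $T$. For $p\ge1$, put
$$W_p=\operatorname{Ind}_T^G(\chi^p\oplus\chi^{-p}),\qquad V=W_1\oplus W_p.$$
Choose a norm on the character lattice in which nonzero elements have norm at least 1. Let $M$ bound the norms of the conjugates of $\chi$.

Consider a $T$-invariant monomial of degree less than $p/M$. The weight of its $W_1$-part is divisible by $p$ and has norm less than $p$, so it is zero. Thus all invariants of degree less than $p/M$ lie in $\mathbb C(V)^{T\times T}$, where the two tori act on the two summands separately.

This field is algebraically closed in $\mathbb C(V)$, because $T\times T$ is connected. Take coordinates $x$ on $W_1$ and $y$ on $W_p$ of weights $\chi$ and $\chi^{-p}$. The monomial $x^py$ is $T$-invariant, hence algebraic over $\mathbb C[V]^G$, but it is not $(T\times T)$-invariant. So $\mathbb C[V]^G\not\subset\mathbb C(V)^{T\times T}$, and $\beta_{\rm field}(G,V)\ge p/M$. ∎

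**Proof of Theorem C.** Let $V_j$ denote the binary forms of degree $j$. Let $U=V_\ell$ be the largest constituent of $V$, and put $n=\ell+1$. We apply Proposition 1 with $S=\{\pm1\}$, $l=\ell$ and $D=8$. Here $\beta(S,V)\le2$ and $h(V)=\ell/2$. The types occurring in $F$ are the $V_{2j}$ with $0\le j\le\ell$.

Take $v\in U$ as in (10), and put $\phi(g)=\langle gv,v\rangle$. Then $|\phi-\psi|\le s:=C\sqrt{(\log n)/n}$. By the Clebsch–Gordan rule, $\int\psi^4=n^{-3}$ for normalized Haar measure. Hence
$$\int|\phi^8-\psi^8|\le C\Big(s\int|\psi|^7+s^8\Big)=o(n^{-3}).\tag{11}$$

Let $a_k(j)$ be the multiplicity of $V_{2j}$ in $U^{\otimes k}$, for $0\le j\le\ell$. Then $a_2(j)=1$, and
$$a_{2k}(j)\ge\sum_{\substack{\ell/2\le i,i'\le\ell\\|i-i'|\le j}}a_k(i)\,a_k(i').$$
The sum has at least $c(j+1)n$ terms. So $a_4(j)\ge c(j+1)n$ and $a_8(j)\ge c(j+1)n^5$.

On $V_{2j}$, the operator $\int\psi(g)^8\pi(g^{-1})\,dg$ is the scalar
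$$\frac{a_8(j)}{(2j+1)\,n^8}\ge cn^{-3}.$$
By (11), the operator (3) is invertible for $f(x)=\langle x,v\rangle^8$ once $n$ is large. Thus $\beta_{\rm field}\le24$. ∎

## 7. Classical groups of large rank

For a polynomial bound we must also treat the representations below the threshold of Proposition 6. In this section $E=\mathbb C^N$ is the vector representation of $\mathfrak{sl}_N$, $\mathfrak{so}_N$ or $\mathfrak{sp}_N$. A *tensor space of order $k$* is a product $E_1\otimes\dots\otimes E_k$ in which each $E_i$ is $E$ or $E^*$.

**Lemma 7.** *Fix an integer $M$. For large $N$, every irreducible $U$ with $\dim U\le N^M$ embeds in a tensor space of some order $k\le M$ with $\dim U\ge\binom{\lfloor N/2\rfloor}k$.*

*Proof.* Write weights as vectors of length $r$, where $r=N$ for $\mathfrak{sl}_N$ and $r=\lfloor N/2\rfloor$ otherwise. Take $N$ so large that $r>3M$ and both $\binom r{M+1}$ and $2^{r-M-1}$ exceed $N^M$.

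The set of weights is stable under permutations. So the coordinates of a weight cannot be split into two sets of size greater than $M$ with no common value. It follows that all but at most $M$ coordinates of the highest weight $\lambda$ are equal. For $\mathfrak{sl}_N$, normalize this common value to be $0$. In the other cases, stability under even sign changes forces it to be $0$.

Thus $\lambda$ is an integer vector, and $U$ occurs in a tensor space of order $k=\sum|\lambda_i|$. Suppose a weight $\nu$ has $|\nu_i|\ge2$ and $\nu_j=0$. Moving one unit from coordinate $i$ to coordinate $j$ gives another weight, since root strings are unbroken. So some weight has exactly $\min(k,M+1)$ nonzero coordinates. Hence $k\le M$ and $\dim U\ge\binom rk$. ∎

### Order at least three

We use the following theorem of Krahmer, Mendelson and Rauhut [KMR, Theorem 1.4], combined with Dudley's entropy bound. Let $\mathcal A$ be a bounded set of complex matrices, with covering numbers $\mathcal N(\mathcal A,x)$ in operator norm. Let $\xi$ be a vector of independent uniform signs. Then
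$$\mathbb E\sup_{A\in\mathcal A}\big|\|A\xi\|^2-\|A\|_{\rm HS}^2\big|\le C\gamma\Big(\gamma+\sup_{A\in\mathcal A}\|A\|_{\rm HS}\Big),\tag{12}$$
where $\|\cdot\|_{\rm HS}$ is the Hilbert–Schmidt norm and
$$\gamma=\int_0^{\sup\|A\|}\sqrt{\log(2\mathcal N(\mathcal A,x))}\,dx.$$

**Proposition 8.** *Fix $k\ge3$, and let $N$ be large in terms of $k$. Suppose that either*

*(α) $G$ is $SL_N$, $SO_N$ or $Sp_N$, and $U$ is an irreducible summand of a tensor space of order $k$ with $\dim U\ge\binom{\lfloor N/2\rfloor}k$; or*

*(β) $G=SL_N^k$ and $U=E^{\otimes k}$.*

*Then $U$ has an $m^{C_k}$-peaked vector, where $m=\dim G$ and $C_k$ depends only on $k$.*

*Proof.* In this proof, constants may depend on $k$. We use the notation of §5. Note that $n\ge cN^k\ge cN^3$.

*Step 1: comparison with $E$.* An element $X\in\mathfrak k$ acts as the sum of operators $X_i$ on the tensor factors, and
$$|X_i|_E\le|X|_U.\tag{13}$$
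In case (β), this holds because $|X|_U^2=\sum|X_i|_E^2$. In case (α), $|X|_U^2/|X|_E^2$ is the ratio of the Casimir eigenvalues. For large $N$, the least nonzero Casimir eigenvalue is that of $E$. By (13), $\kappa\le k\sqrt N$.

Let $u=zg\in K^+$, where $g\in K$ acts by $g_1\otimes\dots\otimes g_k$. We claim that
$$1-|\operatorname{tr}g_i|/N\le C|u-1|^2.\tag{14}$$
In case (β), this follows from $|\tau(u)|=\prod_i(|\operatorname{tr}g_i|/N)$.

In case (α), choose $W\in\mathfrak k$ with $\|W\|_E=1$ and $|W|_E\ge\frac12$. Then
$$|\operatorname{Ad}(g)W-W|_E\le|[u-1,W]|_U\le2k\,|u-1|.$$
Square this and average over the conjugates of $W$. By Schur's lemma,
$$1-\operatorname{tr}(\operatorname{Ad}g)/m\le8k^2|u-1|^2.$$
Put $x=|\operatorname{tr}_Eg|$. The number $m-\operatorname{tr}\operatorname{Ad}g$ equals $N^2-x^2$ for $SL_N$. For the other two groups it equals
$$\tfrac12(N^2-x^2)\pm\tfrac12(N-\operatorname{tr}_Eg^2),$$
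and $0\le N-\operatorname{tr}_Eg^2\le4(N-x)$, because $1-\cos2\theta\le4(1\pm\cos\theta)$. In all cases it is at least $\frac12(N-4)(N-x)$. This proves (14).

By (14), each $g_i$ is a scalar times $e^{X_i}$, where $X_i\in\mathfrak u(N)$ and $|X_i|_E\le C|u-1|$. So $u$ is the restriction to $U$ of $z'\bigotimes e^{X_i}$, for a unit scalar $z'$. Moreover,
$$\sqrt n\,|z'-1|\le\sqrt n\,|u-1|+\Big\|\bigotimes e^{X_i}-1\Big\|_{\rm HS}\le C\sqrt n\,|u-1|,$$
since $n\ge cN^k$. Absorbing $z'$ into $X_1$, we obtain
$$u=(e^{X_1}\otimes\dots\otimes e^{X_k})|_U,\qquad\|X_i\|_{\rm HS}\le C\sqrt N\,|u-1|.\tag{15}$$

*Step 2: inequality (7).* Let $\mathcal A_t$ be the set of $A\in(K^+-1)\cup\mathfrak k^+$ with $|A|\le t$. Let $\mathcal B$ be the Hilbert–Schmidt ball of radius $r=Ct\sqrt N$ in $\mathfrak u(N)$. By (13) and (15), $\mathcal A_t$ is covered by the images of $\mathcal B^k$ under two maps that are $k$-Lipschitz in operator norm.

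A standard Gaussian element of $\mathfrak u(N)$ has expected operator norm $O(\sqrt N)$. The dual Sudakov inequality [LT, §3.3] and the volume bound therefore give
$$\log\mathcal N(\mathcal B,x)\le\min\{CNr^2/x^2,\ N^2\log(3r/x)\}\qquad(0<x\le r).$$
Splitting the entropy integral at $x=r/\sqrt N$ gives $\gamma\le CtN\log N$ for $\mathcal A_t$.

Put $v=\xi/\sqrt n$, in an orthonormal basis of $U$. By (12),
$$\mathbb E\sup_{A\in\mathcal A_t}\big|\|Av\|^2-|A|^2\big|\le Ct^2N^{-1/2}\log N.$$
Fix a large constant $C_3$. Apply Markov's inequality at the $O(\log N)$ dyadic scales $t$ between $N^{-C_3}$ and $2$. With probability $1-o(1)$, inequality (7) holds with error $N^{-2/5}$ on $\mathfrak k^+$ and for all $A\in K^+-1$ with $|A|\ge N^{-C_3}$. By Lemma 5, it then holds with error $N^{-1/3}$ on all of $K^+-1$.

*Step 3: the moment map.* Fix $i$ and a unit vector $e\in E_i$. By (13), the functional $Y\mapsto\langle Y_ie,e\rangle$ on $\mathfrak p$ equals $\tau(YW)$ for some $W\in\mathfrak p$ with $|W|\le\sqrt N$. Then $\|W\|\le kN$, $\tau(W)=0$ and $\langle\mu(v)_ie,e\rangle=\langle Wv,v\rangle$.

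For $s\le1$, the Hanson–Wright inequality [Ve] gives
$$\mathbb P(|\langle Wv,v\rangle|>s)\le2\exp\Big(-cn\min\Big\{\frac{s^2}{|W|^2},\frac s{\|W\|}\Big\}\Big)\le2e^{-cN^2s^2}.$$
Take $s=N^{-2/5}$, and take a union bound over $\frac14$-nets of the unit spheres of the $E_i$, each of size at most $9^{2N}$. With probability $1-o(1)$, we get $\|\mu(v)\|\le2kN^{-2/5}$.

So an $N^{-1/3}$-regular vector exists. In Lemma 4 we then have $\eta\le CN^{-1/6}\le n^{-1/(7k)}$, and that lemma completes the proof. ∎

### Order at most two

Here even the ring is generated in polynomial degree. We deduce this from known results on quivers.

**Proposition 9.** *Let $G$ be $SL_N$, $SO_N$ or $Sp_N$, with $N\ge3$. If $V$ embeds in a sum of tensor spaces of order at most 2, then $\beta(G,V)\le N^C$.*

*Proof.* We may assume that $V$ is a sum of tensor spaces of orders 1 and 2. The transfer principle [DM2, §1] says that $\beta(H,V)\le\beta(SL_N,V\oplus V')$ if $H$ is the stabilizer of a point of $V'$ with closed orbit. Taking this point to be a nondegenerate symmetric or alternating form, we reduce to $G=SL_N$. By (F1), we may assume $\dim V\le N^C$.

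Derksen [D] proved that $\beta\le\max(2,\frac38\sigma^2\dim V)$ if the null cone is cut out by invariants of degree at most $\sigma$. We show that $\sigma=8N^4$ works. Let $v$ lie outside the null cone.

Replace each vector or covector component $y$ of $v$ by $y\otimes y$. Regard every component as a linear map among the spaces $E_1=E$ and $E_2=E^*$, and adjoin its transpose as a further arrow. This gives a representation $x$ of a quiver with two vertices. By the Hilbert–Mumford criterion, $x$ is outside the $SL_N$ null cone.

We claim that $x$ is also outside the null cone of $L=SL(E_1)\times SL(E_2)$. Transposing all maps and exchanging paired arrows defines a unitary involution $\iota$ that fixes $x$. It is compatible with the involution $(g_1,g_2)\mapsto(g_2^{-T},g_1^{-T})$ of $L$, whose fixed group is $SL_N$.

Let $x'\ne0$ have minimal norm in $\overline{SL_N\,x}$. It is fixed by $\iota$. The moment map of $L$ at $x'$ is therefore invariant under the involution. It also vanishes on the fixed subalgebra, so it is zero. By the Kempf–Ness theorem (see [PV]), $Lx'$ is closed. This proves the claim.

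So some nonconstant homogeneous semi-invariant of the quiver, of weight $(\det g_2/\det g_1)^j$, is nonzero at $x$.

If $j=0$, the trace along some oriented cycle of length at most $4N^2$ is nonzero, because these traces generate the invariants [LP].

If $j\ne0$, we use King's criterion [Ki]. After possibly exchanging the vertices, it gives $\dim W_2\ge\dim W_1$ for every subrepresentation $(W_1,W_2)$. Let $\mathcal M\subset\operatorname{Hom}(E_1,E_2)$ be the span of the maps given by paths. Paths of length at most $4N^2$ suffice to span it. Considering the subrepresentation generated by a subspace $W\subset E_1$, we get $\dim\mathcal MW\ge\dim W$ for all $W$.

By [DM1], this condition implies that $\det(\sum_aM_a\otimes T_a)\ne0$ for some $(N-1)\times(N-1)$ matrices $T_a$, where the $M_a$ are the spanning path maps.

In both cases we obtain an invariant of $v$ that has degree at most $8N^4$, has no constant term, and is nonzero at $v$. ∎

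**Proof of Theorem B, part 1.** By Theorem A, finitely many groups can be absorbed into $C$. So we may assume that $G$ is simply connected and classical, with $N$ large. Apply Lemma 7 with $M=2C_0$, together with Propositions 6 and 8. Every irreducible constituent of $V$ either has an $m^C$-peaked vector or embeds in a tensor space of order at most 2.

If all constituents are of the second kind, use Proposition 9. Otherwise, among the constituents not of the second kind, choose $U$ of maximal height. Then $h(V)\le N^2h(U)$ by (2). The group $S=Z(G)$ has order at most $m$, so $\beta(S,V)\le m$ by Noether's bound. Proposition 2 applies with $B=m^C$. ∎

**Proof of Theorem B, part 2.** Here $m\le kN^2$, and $U=E^{\otimes k}$ has dimension $N^k$. There is an absolute $k_0$ such that $N^k\ge m^{C_0}$ for all $k\ge k_0$ and $N\ge2$. Proposition 6 covers these cases. Proposition 8 covers $3\le k<k_0$ with $N$ large.

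The centre $S$ acts on $V$ through the scalar $N$th roots of unity, so $\beta(S,V)=N$. Proposition 2 gives the bound. Theorem A covers the finitely many remaining groups. ∎

## 8. Finite simple groups

**Proof of Theorem B, part 3.** By Noether's bound we may ignore finitely many groups. By the classification, $G$ is then alternating or of Lie type. We may assume that $V$ has a nontrivial irreducible constituent $U$, of dimension $n$.

Suppose a unit vector $v\in U$ satisfies
$$|\langle gv,v\rangle|\le1-\eta\qquad(g\ne1).\tag{16}$$
Put $d=\lceil\eta^{-1}\log|G|\rceil$ and $p_h(x)=\langle x,hv\rangle^d$ for $h\in G$. The matrix $(p_h(gx))_{g,h}$ is strictly diagonally dominant at $x=v$, so it is nonsingular over $\mathbb C(V)$. A linear relation among the $p_h$ with invariant coefficients would give a vector in its kernel. So these $|G|$ polynomials form a basis of $\mathbb C(V)$ over $\mathbb C(V)^G$. Hence $D_{\rm span}\le d$, and (1) gives $\beta_{\rm field}\le2d+1$.

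It remains to establish (16) with a suitable $\eta$. Let $v$ be uniform on the unit sphere.

*Lie type.* Gluck [G] proved that $|\tau(g)|\le19/20$ for $g\ne1$. The lower bounds of Landazuri and Seitz [LaS] imply that $n/\log|G|\to\infty$ as $|G|\to\infty$. A union bound in (9) gives (16) with $\eta=1/40$.

*Alternating groups.* Let $G=A_N$ with $N$ large, so that $n\ge N-1$. Let $L(g)$ be the minimum, over $|z|=1$, of the mean singular value of $g-z$ on $U$. This function is conjugation invariant and subadditive. By Burnside's theorem, the character of $U$ vanishes at some $g_0$. Singular values are at most 2, so $L(g_0)\ge\frac12\min_z|g_0-z|^2=1$.

Suppose $g$ moves $s\ge3$ points. It has at most $s/2$ nontrivial cycles, so its centralizer in $S_N$ has order at most $s^{s/2}(N-s)!$. Hence $\log|g^G|\ge cs\log N$.

Liebeck and Shalev [LiS] proved that every element of $G$ is a product of at most $C\log|G|/\log|g^G|$ conjugates of $g$. Applying this to $g_0$ gives $L(g)\ge2\sigma$, where $\sigma=cs/N$. So for every $z$, the operator $g-z$ has at least
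$$j=\lceil\sigma n/2\rceil\ge\max(1,cs)$$
singular values that are at least $\sigma$.

The squared length of the projection of $v$ to a fixed $j$-dimensional subspace is distributed as the $j$th smallest of $n-1$ independent uniform variables on $[0,1]$. Therefore, for $0<\varepsilon<1$,
$$\mathbb P\big(\|(g-z)v\|\le\sigma\varepsilon\big)\le\binom{n-1}j\varepsilon^{2j}\le(CN\varepsilon^2)^j.$$
A net of at most $CN/\varepsilon$ values of $z$ now gives
$$\mathbb P\Big(\min_{|z|=1}\|(g-z)v\|\le\sigma\varepsilon/2\Big)\le(CN^2\varepsilon)^j.$$
Take $\varepsilon=N^{-C_4}$ with $C_4$ a large constant. The right side is then at most $N^{-2s}$. At most $N^s$ elements move exactly $s$ points, and $\sum_{s\ge3}N^{-s}<1$. So some $v$ satisfies (16) with $\eta=N^{-C}\ge(\log|G|)^{-C}$. ∎
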